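\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,natbib}
\renewcommand*{\P}{\mathbb{P}}
\newcommand*{\E}{\mathbb{E}}
\newcommand*{\giv}{\;|\;}
\newcommand*{\eps}{\varepsilon}
\theoremstyle{plain}
\newtheorem{lem}{Lemma}
\newtheorem{thm}{Theorem}
\theoremstyle{definition}
\newtheorem{asm}{Assumption}
\newtheorem{exm}{Example}

\title{\bf Identifying Disease Prevalence When Individuals Choose When to Be Tested}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Repeated testing programs produce records from which disease prevalence is often estimated.
Available estimators assume that infection does not influence when a person is tested, or that its influence is known, recorded, or correctly modeled.
We show that infection may influence testing in an arbitrary and unknown way.
If the risk of infection does not depend on the date of the last test, and the schedule retests everyone and mixes, then daily incidence and prevalence are nonparametrically identified in retrospect: their sharp bounds shrink geometrically with further follow-up.
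The result allows isolation, together with test errors and undetected recoveries at known rates.
For two classes of regimens with bounded gaps we give necessary and sufficient conditions for identification.
We also construct a finite-sample simultaneous confidence band by linear programming and determine the minimax rate up to logarithms.
The rate is $N^{-1/2}$ when retesting is more than twice as fast as infection and recovery combined, and a slower power of $N$ when it is between one and two times as fast.
Below that, consistent estimation is impossible.
\end{abstract}

\noindent{\it Keywords:} dependent interval censoring, informative observation times, minimax rate, partial identification

\section{Introduction}

Universities and employers responded to COVID-19 by testing the same people again and again and isolating those found positive.
The resulting records were widely used to track prevalence.
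\citet{swr} showed that the daily test-positive rate is biased for this purpose, and they corrected it with inverse testing probability weights in the manner of \citet{ht}.
To learn the weights from data they assumed conditional independence of testing and exposure (CITE) and the absence of undetected recoveries.
They regarded their no-confounding assumptions as essential, and in their simulations symptom-driven tests caused substantial bias when the weights were estimated.
\citet{lyrs} accommodate symptomatic and contact-tracing tests by using the symptom and tracing status recorded at each test, and they continue to exclude undetected recoveries.
\citet{lrs} improve the precision of these estimates with a state-space model.

The reason for a test often goes unrecorded.
A person who feels ill may come early, and one who fears isolation may come late.
In a single cross-section, such self-selection leaves only bounds on prevalence \citep{mm,stoye}.
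In longitudinal studies it is called informative observation or dependent interval censoring, and it invalidates the usual likelihood \citep{gks}.
The standard remedy is to model how visits depend on the disease state \citep{fgs,cyc,lange,cl}.
The moment conditions of \citet{dg} for randomly sampled Markov processes likewise use a model of the sampling intensity.

Here we show that no such model is needed.
Consider the people who test negative on a given day.
Infection may change when they come back, but if all of them do come back, then each infection among them is eventually counted.
This gives one balance equation per day, in which no testing probability appears.
Our main task is to determine when these equations pin down an unrestricted daily incidence curve, and how accurately.
To our knowledge, point identification has not previously been established with both the incidence curve and the state-dependent testing probabilities left unrestricted.
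The estimates require some follow-up after the day of interest, and we prove that this delay is unavoidable.

We first describe the process (Section~\ref{sec:process}) and find all incidence curves that agree with the data (Section~\ref{sec:bounds}).
We then show when this set reduces to a point (Section~\ref{sec:ident}), and we give confidence bands with matching lower bounds (Section~\ref{sec:band}).
Section~\ref{sec:discussion} discusses limitations.
The theorems are proved in the appendix.

\section{Disease and testing process}
\label{sec:process}

\subsection{Cohort formulation}

As in \citet{swr}, each of $N$ individuals is Well, Infectious, or Removed.
We omit the individual's index $i$ where possible.
Everyone is well on day $0$, and baseline infections may be assigned to day $1$.
Each day $t\ge1$ has three steps.
\begin{enumerate}
\item Non-removed individuals may become infectious or recover. Those who are then well have $W(t)=1$.
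\item Some non-removed individuals are tested, $D(t)=1$. Those with a positive result, $Y(t)=1$, are removed.
\item Some individuals removed on earlier days are cleared, $S(t)=1$. They return with $W(t)=1$.
\end{enumerate}
An individual's \emph{record} is $(D(t),Y(t),S(t))$ for $t\le T$, where $T$ is the end of follow-up.
We write $A_s(t)=1$, and say that the individual is in \emph{cohort} $s$, if at the end of day $t$ they are non-removed and their latest test or clearance was on day $s$.
Everyone starts in cohort $0$.
A \emph{law} is a distribution for one individual's states and record.

Fix known numbers $\gamma\ge0$ and $\bar h>0$ with $\lambda_*=1-\gamma-\bar h>0$.

\begin{asm}[Risk independent of the last test]
\label{asm:risk}
There are unknown hazards $h_t\in[0,\bar h]$ such that, for all $s<t$,
\begin{align*}
\P[W(t)=0\giv W(t-1)=1,\,A_s(t-1)=1]&=h_t,\\
\P[W(t)=1\giv W(t-1)=0,\,A_s(t-1)=1]&=\gamma .
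\end{align*}
\end{asm}

\begin{asm}[Known sensitivity and specificity]
\label{asm:test}
Given the individual's history up to the taking of a test, the result is positive with probability $\eta$ if they are infectious and $1-\nu$ if they are well.
Both numbers are known, and $J=\eta+\nu-1>0$.
\end{asm}

The case $\gamma=0$ is that of no undetected recoveries.
The decision to test may depend on the current state, the time since infection, symptoms, the calendar, and all earlier tests.

Assumption~\ref{asm:risk} keeps one direction of CITE.
To see this, take $\gamma=0$ and $\nu=1$, and follow individuals until their first removal.
CITE makes the decision to test independent of the infection time given the last test day.
By induction on $t$, the last test day as of day $t$ then has the same distribution for all infection times after $t$, so the hazard is the same in all cohorts.
Thus we retain the statement that past tests do not predict future infection, and we drop the statement that past infection does not predict future tests.
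This asymmetry is a form of local independence \citep{schweder}.

\subsection{Observable quantities}

The \emph{testing table} consists of the probabilities
\[
m(s,t)=\P[A_s(t)=1],\qquad \P[A_s(t-1)=1,\,Y(t)=1],\qquad \P[S(t)=1]
\]
for days up to $T$.
Let $V(t)=D(t)\{\eta-Y(t)\}/J$, the correction of \citet{rg}.
By Assumption~\ref{asm:test}, its conditional mean before the result is read is $D(t)W(t)$.
The table therefore determines
\begin{equation}
\label{eq:obs}
\begin{gathered}
g(s,t)=\E[A_s(t-1)V(t)],\qquad k(s,t)=g(s,t)-\gamma\,m(s,t-1),\\
a_t=\E[\nu V(t)+S(t)],\qquad n(t)=\sum_{s<t}m(s,t-1),
\end{gathered}
\end{equation}
with $a_0=1$.
Here $g(s,t)$ is the probability of leaving cohort $s$ on day $t$ through a test taken while well, and $a_t$ is the probability of entering cohort $t$ well.

What is not observed is $w(s,t)=\E[A_s(t)W(t)]$ for $t>s$, the well part of a cohort that has not yet been retested.
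The prevalence among the non-removed at the time of testing is
\begin{equation}
\label{eq:prev}
\pi(t)=1-\frac1{n(t)}\sum_{s<t}\{w(s,t)+g(s,t)\}.
\end{equation}
Put $\lambda_t=1-\gamma-h_t$, $\Lambda(s,t)=\prod_{r=s+1}^t\lambda_r$, and $u_t=1/\Lambda(0,t)$.

\begin{lem}
\label{lem:balance}
Under Assumptions~\ref{asm:risk} and \ref{asm:test}, for $s<t$,
\begin{equation}
\label{eq:balance}
w(s,s)=a_s,\qquad w(s,t)=\lambda_t\,w(s,t-1)-k(s,t).
\end{equation}
\end{lem}

\begin{proof}
A well individual enters a cohort through a true negative result or a clearance, which gives the first equation.
After the first step of day $t$, the well part of cohort $s$ has probability $\lambda_tw(s,t-1)+\gamma m(s,t-1)$.
Testing then takes away $g(s,t)$.
\end{proof}

\section{Information in the testing record}
\label{sec:bounds}

\subsection{Sharp bounds on prevalence}

For a candidate curve $h'$ with values in $[0,\bar h]$, define $\lambda'$, $\Lambda'$, and $u'$ as above.
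Define $w'$ and $\pi'$ from $h'$ and the true table by \eqref{eq:balance} and \eqref{eq:prev}.
We call $h'$ \emph{compatible} if $0\le w'(s,t)\le m(s,t)$ for all $s\le t\le T$, or equivalently
\begin{equation}
\label{eq:polytope}
0\le a_su'_s-\sum_{r=s+1}^tk(s,r)u'_r\le m(s,t)\,u'_t .
\end{equation}

\begin{thm}[Sharp bounds]
\label{thm:sharp}
Suppose that Assumptions~\ref{asm:risk} and \ref{asm:test} hold, and let $T\le\infty$.
A curve $h'$ is the hazard curve of some law that satisfies these assumptions and has the same table if and only if $h'$ is compatible.
That law has prevalence $\pi'$.
If $\eta=1$, it can be chosen to give the entire record its true distribution.
\end{thm}

For finite $T$ the compatible curves thus form a polytope in the coordinates $u'$.
We say that \emph{gaps are bounded by} $\delta$ if $m(s,s+\delta)=0$ for all $s$.
In that case \eqref{eq:polytope} forces
\begin{equation}
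\label{eq:closing}
a_su'_s=\sum_{r=s+1}^{s+\delta}k(s,r)\,u'_r,\qquad s\le T-\delta .
\end{equation}
For $\gamma=0$ this is a Horvitz--Thompson identity whose weights are inverse probabilities of \emph{escaping infection}.
Those who return well, so weighted, represent everyone who entered the cohort well.
There are $\delta-1$ more unknowns than equations however large $T$ is.
Identification depends on whether the resulting freedom fades as we move back from day $T$.

\subsection{Examples}

In both examples tests are perfect, $\gamma=0$, and nobody is cleared.

\begin{exm}[Once-per-week testing]
Each non-removed individual is tested once per calendar week.
Well individuals choose their day without regard to earlier weeks, and infectious individuals choose in any way.
Let $F_s$ be the fraction of cohort $s$ whose next test is negative.
Then $F_s=\sum_rq_r\Lambda(s,r)$, where $q_r$ is the probability that a person who stays well chooses day $r$ of the next week.
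For days $t-1$ and $t$ in the same week,
\[
1-h_t=F_{t-1}/F_t .
\]
The behavior of the infectious has dropped out.
This comparison of successive cohorts resembles the survival estimator of \citet{cormack}, with a negative test in the role of a live sighting.
\end{exm}

\begin{exm}[Fixed rotation]
\label{exm:rotation}
Well individuals are tested exactly every seven days, and infectious individuals may come early.
For $s\ge1$, equation \eqref{eq:closing} gives only $u_{s+7}/u_s$.
It does not compare Mondays with Tuesdays, so it leaves a weekly pattern in incidence undetermined.
\end{exm}

\section{Identifiability of prevalence}
\label{sec:ident}

\subsection{Contraction of the bounds}

We need individuals to return for testing, and we need to exclude schedules like that of Example~\ref{exm:rotation}.
Both conditions are imposed only for days up to $T$.
Table~\ref{tab:asm} collects our assumptions.

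\begin{asm}[Retesting]
\label{asm:tail}
There are $C<\infty$ and $\beta\in(0,\lambda_*)$ such that $m(s,t)\le C\beta^{t-s}$ for all $s\le t$.
\end{asm}

\begin{asm}[Mixing]
\label{asm:mix}
At least one of the following holds.
\begin{enumerate}
\item[(a)] All $k(s,t)$ are nonnegative. Moreover, there are $c>0$ and an integer $L\ge1$ such that any days $s,t$ with $L\le t-s<2L$ are joined by a chain $s=s_0<\dots<s_j=t$ with every $k(s_{l-1},s_l)\ge c$.
\item[(b)] The upper-triangular matrix $(w(s,t))_{s\le t}$ has an inverse with $|w^{-1}(s,t)|\le C\beta^{t-s}$.
\end{enumerate}
\end{asm}

\begin{table}
\centering
\begin{tabular}{rp{30em}}
\toprule
No. & Name and content\\
\midrule
\ref{asm:risk} & \textbf{Risk independent of the last test:} all cohorts share the unknown hazard $h_t$ and the known recovery probability $\gamma$.\\
\ref{asm:test} & \textbf{Known sensitivity and specificity:} $\eta+\nu>1$.\\
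\ref{asm:tail} & \textbf{Retesting:} cohorts empty faster than disease states change.\\
\ref{asm:mix} & \textbf{Mixing:} the schedule forgets the day on which it started.\\
\bottomrule
\end{tabular}
\caption{Assumptions under which prevalence is identified despite self-selection.}
\label{tab:asm}
\end{table}

Assumptions~\ref{asm:tail} and \ref{asm:mix}(a) concern only the observable table, and the former holds whenever gaps are bounded.
When $\gamma=0$, the condition $k\ge0$ is automatic.
Condition (a) then holds for simple random testing with $L=1$, for once-per-week testing with free choice of day with $L=7$, and for any regimen allowing gaps of both $d$ and $d+1$ days with $L=d^2$.
In each case we need each of these options to be taken, while well, by a fraction of the population bounded away from zero.
When $\gamma>0$, the condition $k\ge0$ asks that well tests occur in each cohort at a daily rate of at least $\gamma$.
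This can hold under voluntary testing, but it fails when there is a minimum gap.

Condition (b) covers scheduled testing with recoveries.
To interpret it, let
\[
p(s,t)=\P[D(t)=1\giv W(t)=1,\,A_s(t-1)=1],
\]
taken as $1$ if the conditioning event is null.
Consider an individual who is always tested with these probabilities and is never removed.
Let $U(s,t)$ be the probability that they are tested on day $t$ after starting from a test on day $s$, with $U(s,s)=1$ and $U(s+1,s)=0$.

\begin{lem}
\label{lem:rare}
Suppose that Assumptions~\ref{asm:risk} and \ref{asm:test} hold, gaps are bounded by $\delta$, all $a_s\ge c>0$, and
\[
|U(s,t)-U(s+1,t)|\le C_0\beta_0^{t-s}\quad\text{for all }s\le t,\qquad\text{where }0<\beta_0<1-\gamma .
\]
Then Assumptions~\ref{asm:tail} and \ref{asm:mix}(b) hold whenever $\bar h+\sup_t\pi(t)$ is below a positive number depending only on $(\delta,c,C_0,\beta_0,\gamma)$.
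\end{lem}

\begin{proof}
Let $G(s,t)=\prod_{r=s+1}^t\{1-p(s,r)\}$.
Conditioning on the last test up to day $t$ gives $\sum_{r=s}^tU(s,r)G(r,t)=1$.
Hence $G^{-1}(s,t)=U(s,t)-U(s+1,t)$.
Fix $\beta\in(\beta_0,1-\gamma)$, and take $\bar h$ small enough that $\beta<\lambda_*$.
The matrix $(a_sG(s,t))$ then has a bounded inverse in the submultiplicative norm $\|M\|=\sup_s\sum_t|M(s,t)|\beta^{s-t}$.
Next,
\[
w(s,t)=\{1-p(s,t)\}\big[(1-h_t)w(s,t-1)+\gamma\{m(s,t-1)-w(s,t-1)\}\big].
\]
Thus $|w(s,t)-a_sG(s,t)|\le\delta\{\bar h+\sup_r\pi(r)\}$, and both $w(s,t)$ and $G(s,t)$ vanish for $t-s\ge\delta$.
A Neumann series now bounds $\|w^{-1}\|$.
\end{proof}

For a rare disease it is therefore enough that the schedule of the well forgets its starting day faster than infections clear.
If the well choose a day afresh each week, this holds for every $\gamma<1$.

\begin{thm}[Identifiability under arbitrary self-selection]
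\label{thm:main}
Under Assumptions~\ref{asm:risk}--\ref{asm:mix} there are $K<\infty$ and $\theta<1$, depending only on $(\lambda_*,C,\beta,c,L)$, such that every compatible curve satisfies
\[
|h'_t-h_t|+|\pi'(t)-\pi(t)|\le K\theta^{T-t},\qquad 1\le t\le T<\infty .
\]
If the assumptions hold with $T=\infty$, the table determines $h_t$ and $\pi(t)$ for every $t$.
\end{thm}

Under condition (a), the proof compares two solutions $u$ and $u'$ through the ratio $u'/(u+u')$.
This ratio is bounded, and it is harmonic for a Markov chain on test days.
Coupling two copies of the chain shows that it is nearly constant.

\subsection{Necessary and sufficient conditions}

Now let $T=\infty$, and say that prevalence is \emph{identified} if every compatible curve has $\pi'=\pi$.
Call a law \emph{interior} if, for some $c>0$ and all $s<t$,
\[
c\le h_t\le\bar h-c,\qquad c\,m(s,t)\le w(s,t)\le(1-c)\,m(s,t).
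\]

When $k\ge0$ and gaps are bounded, \eqref{eq:closing} shows that $q(s,t)=k(s,t)u_t/(a_su_s)$ is a transition kernel.
Let $Z_0=0,Z_1,Z_2,\dots$ be the corresponding chain.
For $\gamma=0$ it is the sequence of test days generated by the probabilities $p(s,t)$.
We call a set $B$ of days a \emph{permanent track} if the chain almost surely ends up always in $B$ or always outside $B$, and both outcomes have positive probability.
In Example~\ref{exm:rotation} the Mondays form a permanent track.

\begin{thm}[Characterization of identifiability]
\label{thm:iff}
Suppose that Assumptions~\ref{asm:risk} and \ref{asm:test} hold, $T=\infty$, gaps are bounded by $\delta$, and the law is interior.
\begin{enumerate}
\item[(a)] Suppose that $k\ge0$ and $\sum_sk(s,t)>0$ for all $t\ge1$.
Then prevalence is identified if and only if there is no permanent track.
\item[(b)] Suppose that the true law has $\lambda_t=\lambda$ for all $t$, and $w(s,s+j)=a_s\kappa_j$ with $a_s>0$ for all $s\ge1$.
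Then prevalence is identified if and only if $\Gamma(z)=\sum_{j=0}^{\delta-1}\kappa_jz^j$ has no complex zero with $|z|\le1/\lambda$.
\end{enumerate}
Both ``if'' statements also hold for laws that are not interior.
\end{thm}

Part (a) uses the correspondence of \citet{blackwell} between bounded harmonic functions and almost closed sets.
With $\gamma=0$, perfect tests, and no clearance, it is a statement about interval-censored failure times.
It says exactly when their distribution is identified although visits respond arbitrarily to the failure.

In part (b) only the true law is stationary, and its competitors are unrestricted.
There $w^{-1}(s,s+j)\,a_{s+j}$ is the $j$th coefficient of $1/\Gamma$.
Hence a comparison of decay rates such as that in Assumption~\ref{asm:mix}(b) cannot be avoided.
For example, take perfect tests at gaps of two or three days, chosen by a fair coin.
As the hazard tends to zero, $\Gamma(z)$ tends to $1+z+z^2/2$, whose zeros have modulus $\sqrt2$.
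A sufficiently rare disease is therefore identified if $\gamma<1-2^{-1/2}$, and it is not identified if $\gamma>1-2^{-1/2}$.

\section{Confidence bands and optimal rates}
\label{sec:band}

We now observe $N$ records up to a finite day $T$.
We treat two forms of dependence between individuals.
In each, a sensitivity parameter $\Delta\ge0$ allows departures from Assumption~\ref{asm:risk}.

\begin{description}
\item[Local dependence.] The individuals share one law and can be divided into $\chi$ groups, each consisting of mutually independent individuals. Independent households of size at most $\chi$ are an example. Assumption~\ref{asm:test} holds, and the two probabilities in Assumption~\ref{asm:risk} are within $\Delta$ of $h_t$ and $\gamma$.
\item[General transmission.] Given the population's history, the transitions on day $t$ are independent. In each cohort, the average infection probability of the well is within $\Delta$ of a number $h_t\in[0,\bar h]$, which may depend on that history. The average recovery probability of the infectious is within $\Delta$ of $\gamma$. Testing decisions may have any joint dependence. Given everything before them, the results are independent with the accuracies of Assumption~\ref{asm:test}. Here we set $\chi=1$.
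\end{description}

Let $\hat m,\hat k,\hat a,\hat n$ be the sample versions of $m,k,a,n$, and let $\hat V(t)=N^{-1}\sum_iV_i(t)$.
For $\alpha\in(0,1)$ put
\[
\eps=\{\chi\log(18T^2/\alpha)/N\}^{1/2},\qquad b=4\eps/J .
\]
Consider the following linear constraints on variables $u'_t$ and $x(s,t)$, where $x(s,t)$ stands for $u'_tw'(s,t)$:
\begin{equation}
\label{eq:lp}
\begin{gathered}
\lambda_*u'_t\le u'_{t-1}\le(1-\gamma)u'_t,\qquad 0\le x(s,t)\le\hat m(s,t)u'_t,\qquad |x(t,t)-\hat a_tu'_t|\le b\,u'_t,\\
|x(s,t-1)-x(s,t)-\hat k(s,t)u'_t|\le\Big[b\big\{\hat m(s,t-1)^{1/2}+\eps\big\}+\Delta\,\hat m(s,t-1)\Big]u'_t .
\end{gathered}
\end{equation}
They are imposed for all days up to $T$ for which the terms are defined.
Let $\mathcal B(t)$ be the set of $y\in[0,1]$ such that some solution with $u'_t=1$ satisfies
\begin{equation}
\label{eq:band}
\Big|\sum_{s<t}x(s,t)+\hat V(t)-(1-y)\hat n(t)\Big|\le b .
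\end{equation}
This is an interval whose endpoints solve two linear programs.
Computing it requires none of the constants in Assumptions~\ref{asm:tail} and \ref{asm:mix}.

The accuracy depends on $\rho=\log\lambda_*/\log\beta$, the rate at which disease states change divided by the rate of retesting.
Define
\[
R(\eps)=\begin{cases}\eps,&\rho<1/2,\\ \eps\{1+\log(1/\eps)\},&\rho=1/2,\\ \eps^{2(1-\rho)},&1/2<\rho<1,\end{cases}\qquad R(0)=0 .
\]

\begin{thm}[Finite-sample confidence band]
\label{thm:band}
\leavevmode
\begin{enumerate}
\item[(a)] Under either form of dependence, with probability at least $1-\alpha$, the realized fraction of non-removed individuals who are infectious lies in $\mathcal B(t)$ for all $1\le t\le T$.
\item[(b)] Assume local dependence with $\Delta=0$, Assumptions~\ref{asm:tail} and \ref{asm:mix}, and $\eps\le1$.
With probability at least $1-\alpha$, every $\mathcal B(t)$ is nonempty and
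\[
\sup_{y\in\mathcal B(t)}|y-\pi(t)|\le K\{R(\eps)+\theta^{T-t}\},\qquad1\le t\le T .
\]
Here $K<\infty$ and $\theta<1$ depend only on $(\lambda_*,C,\beta,c,L,J)$.
\end{enumerate}
\end{thm}

Coverage thus holds whether or not prevalence is identified.
The midpoint of $\mathcal B(t)$ may serve as a point estimate, and the next theorem shows that no estimator has a better power of $N$.

\begin{thm}[Lower bounds]
\label{thm:lower}
Let tests be perfect and individuals independent, and let $0<\beta<1$.
\begin{enumerate}
\item[(a)] Suppose that $\beta\ge\lambda_*$. For each $t\ge1$ there are two laws satisfying Assumptions~\ref{asm:risk} and \ref{asm:test} and $m(s,r)\le\beta^{r-s}$ that have different $\pi(t)$ but give the infinite record the same distribution.
\item[(b)] Suppose that $\beta<\lambda_*$. There are $c,c_1>0$, depending only on $(\beta,\gamma,\bar h)$, with the following property.
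For all $N$, all $1\le t\le T$, and every estimator $\hat\pi$, there is a law satisfying Assumptions~\ref{asm:risk}--\ref{asm:tail} and \ref{asm:mix}(a), with $C=L=1$ and this $c$, under which
\[
\P\Big[|\hat\pi-\pi(t)|\ge c_1\max\big\{N^{-1/2},\,N^{-(1-\rho)},\,(\beta/\lambda_*)^{T-t}\big\}\Big]\ge\frac14 .
\]
\end{enumerate}
\end{thm}

For $T$ at most polynomial in $N$, the minimax rate is therefore $N^{-\min(1/2,\,1-\rho)}$ up to logarithms.
Follow-up of order $\log N$ days is both necessary and sufficient to reach it.
For instance, $\beta=5/6$, $\gamma=0.1$, and $\bar h=0.01$ give $\rho\approx0.64$ and a rate of about $N^{-0.36}$.
In each lower bound one of the laws is simple random testing, so the loss comes from not knowing that testing is random.

\section{Discussion}
\label{sec:discussion}

Repeated testing identifies prevalence without a model for who chooses to be tested.
This has consequences for the design of testing programs.
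Enforcing a maximum gap guarantees Assumption~\ref{asm:tail}, and letting well individuals change their test day supplies the mixing.
A fixed rotation leaves daily prevalence unidentified, as does a schedule that mixes more slowly than infections clear.

Several limitations remain.
First, Assumption~\ref{asm:risk} can fail if people at higher risk habitually test more often, or if contact tracing makes a recent test a marker of continuing exposure.
One can stratify by baseline covariates or clearance date, and $\Delta$ preserves coverage against a remaining imbalance of stated size.
Second, we take sensitivity, specificity, and the recovery probability as known, and we do not let them vary with time since infection.
Third, prevalence on the current day is generally only bounded, so the estimators of \citet{swr} and \citet{lyrs} remain appropriate for real-time use when their assumptions hold.
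Finally, our results are theoretical.
The constants in the band are conservative, the upper and lower bounds have different geometric rates in $T-t$, and we have not evaluated the procedure on data.

\begin{thebibliography}{99}
\bibitem[Blackwell(1955)]{blackwell} Blackwell, D. (1955). On transient Markov processes with a countable number of states and stationary transition probabilities. \emph{Annals of Mathematical Statistics}, 26:654--658.
\bibitem[Boucheron et al.(2013)]{blm} Boucheron, S., Lugosi, G., and Massart, P. (2013). \emph{Concentration Inequalities}. Oxford University Press.
\bibitem[Chen et al.(2010)]{cyc} Chen, B., Yi, G. Y., and Cook, R. J. (2010). Analysis of interval-censored disease progression data via multi-state models under a nonignorable inspection process. \emph{Statistics in Medicine}, 29:1175--1189.
\bibitem[Cook and Lawless(2021)]{cl} Cook, R. J. and Lawless, J. F. (2021). Independence conditions and the analysis of life history studies with intermittent observation. \emph{Biostatistics}, 22:455--481.
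\bibitem[Cormack(1964)]{cormack} Cormack, R. M. (1964). Estimates of survival from the sighting of marked animals. \emph{Biometrika}, 51:429--438.
\bibitem[Duffie and Glynn(2004)]{dg} Duffie, D. and Glynn, P. (2004). Estimation of continuous-time Markov processes sampled at random time intervals. \emph{Econometrica}, 72:1773--1808.
\bibitem[Finkelstein et al.(2002)]{fgs} Finkelstein, D. M., Goggins, W. B., and Schoenfeld, D. A. (2002). Analysis of failure time data with dependent interval censoring. \emph{Biometrics}, 58:298--304.
\bibitem[Gr\"uger et al.(1991)]{gks} Gr\"uger, J., Kay, R., and Schumacher, M. (1991). The validity of inferences based on incomplete observations in disease state models. \emph{Biometrics}, 47:595--605.
\bibitem[Hoeffding(1963)]{hoeffding} Hoeffding, W. (1963). Probability inequalities for sums of bounded random variables. \emph{Journal of the American Statistical Association}, 58:13--30.
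\bibitem[Horvitz and Thompson(1952)]{ht} Horvitz, D. G. and Thompson, D. J. (1952). A generalization of sampling without replacement from a finite universe. \emph{Journal of the American Statistical Association}, 47:663--685.
\bibitem[Janson(2004)]{janson} Janson, S. (2004). Large deviations for sums of partly dependent random variables. \emph{Random Structures \& Algorithms}, 24:234--248.
\bibitem[Lange et al.(2015)]{lange} Lange, J. M., Hubbard, R. A., Inoue, L. Y. T., and Minin, V. N. (2015). A joint model for multistate disease processes and random informative observation times, with applications to electronic medical records data. \emph{Biometrics}, 71:90--101.
\bibitem[Lee et al.(2026a)]{lyrs} Lee, J., Yang, J., Rempala, G. A., and Schnell, P. M. (2026a). A counterfactual framework for estimating infectious disease prevalence under repeated testing with symptomatic and contact-tracing components. arXiv:2609.09389.
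\bibitem[Lee et al.(2026b)]{lrs} Lee, J., Rempala, G. A., and Schnell, P. M. (2026b). Kalman filtering and smoothing for improving precision in Horvitz--Thompson estimation of infectious disease prevalence. arXiv:2609.09325.
\bibitem[Manski and Molinari(2021)]{mm} Manski, C. F. and Molinari, F. (2021). Estimating the COVID-19 infection rate: Anatomy of an inference problem. \emph{Journal of Econometrics}, 220:181--192.
\bibitem[Rogan and Gladen(1978)]{rg} Rogan, W. J. and Gladen, B. (1978). Estimating prevalence from the results of a screening test. \emph{American Journal of Epidemiology}, 107:71--76.
\bibitem[Schnell et al.(2024)]{swr} Schnell, P. M., Wascher, M., and Rempala, G. A. (2024). Overcoming repeated testing schedule bias in estimates of disease prevalence. \emph{Journal of the American Statistical Association}, 119. arXiv:2304.08559.
\bibitem[Schweder(1970)]{schweder} Schweder, T. (1970). Composable Markov processes. \emph{Journal of Applied Probability}, 7:400--410.
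\bibitem[Stoye(2022)]{stoye} Stoye, J. (2022). Bounding infection prevalence by bounding selectivity and accuracy of tests: With application to early COVID-19. \emph{Econometrics Journal}, 25:1--14.
\bibitem[Tsybakov(2009)]{tsybakov} Tsybakov, A. B. (2009). \emph{Introduction to Nonparametric Estimation}. Springer.
\end{thebibliography}

\clearpage
\renewcommand{\theequation}{A.\arabic{equation}}
\renewcommand{\thesection}{A.\arabic{section}}
\setcounter{equation}{0}
\setcounter{section}{0}

\section{Sharp bounds}
\label{app:sharp}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
Necessity and the formula for prevalence follow from Lemma~\ref{lem:balance}.

Conversely, let $h'$ be compatible.
Let $f(s,t)=m(s,t-1)-m(s,t)-g(s,t)\ge0$, the probability of leaving cohort $s$ on day $t$ through a test taken while infectious.
Define a Markov law with transition probabilities $h'_t$ and $\gamma$.
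On day $t$, it tests well and infectious members of cohort $s$ with respective probabilities
\[
\frac{g(s,t)}{g(s,t)+w'(s,t)}\qquad\text{and}\qquad\frac{f(s,t)}{f(s,t)+m(s,t)-w'(s,t)},
\]
where $0/0=0$.
These lie in $[0,1]$ by compatibility.
It clears removed individuals with the true probability of clearance on day $t$ given being removed at the end of day $t-1$.

Suppose that up to day $t-1$ this law has the true table and well masses $w'$.
After the transitions of day $t$, the well mass of cohort $s$ is $\lambda'_tw'(s,t-1)+\gamma m(s,t-1)=w'(s,t)+g(s,t)$.
The two denominators above are therefore the well and infectious masses, and the masses tested are $g(s,t)$ and $f(s,t)$.
It follows that the results, the new cohort, and its well mass $a_t$ all have their true probabilities.
Induction gives the first claim.

Now let $\eta=1$.
Call an individual's stay in a cohort, including the day of the test that ends it, a \emph{spell}.
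Every spell begins in the well state.
Under both the true law and the Markov law, a spell begun on day $s$ ends on day $t$ in the well state with probability $g(s,t)/a_s$, and in the infectious state with probability $f(s,t)/a_s$.
With the remaining probability it does not end during follow-up.

Draw the record and the states on test days from the true law.
Then fill in the states within each spell independently, from the Markov law conditioned on that spell's start and outcome.
The record keeps its distribution.
The path of a spell begun on day $s$ has its distribution under the Markov law, so Assumption~\ref{asm:risk} holds with $h'$.
The states filled in before a test depend only on independent randomness and on variables that precede its result, so Assumption~\ref{asm:test} holds as well.
\end{proof}

\section{Identifiability under arbitrary self-selection}

In this section Assumptions~\ref{asm:risk}--\ref{asm:mix} hold and $T$ is finite.
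The constant $K$ may change from line to line, but it never depends on $s$, $t$, $T$, or $\eps$.
Put $\vartheta=\beta/\lambda_*<1$, and extend all hazard curves by zero after day $T$.

We also extend $k(s,r)$ to $r>T$.
Under Assumption~\ref{asm:mix}(a), set $k(s,r)=c$ if $r-s<2L$ and $k(s,r)=0$ otherwise.
Condition (a) then holds for all days.
Under Assumption~\ref{asm:mix}(b), set $k(s,T+1)=\lambda_{T+1}w(s,T)$ for $s\le T$, and set the other new entries to zero.
Since $|k(s,r)|\le m(s,r-1)$ for $r\le T$, in both cases $|k(s,r)|\le K\beta^{r-s}$.
Define
\[
H'(s,t)=\sum_{r>t}\frac{k(s,r)}{\Lambda'(t,r)},\qquad H'_s=H'(s,s),
\]
and define $H(s,t)$ and $H_s$ in the same way from $h$.
Then $|H_s|,|H'_s|\le K$.

\begin{lem}
\label{lem:stable}
There is $\theta_0<1$ such that, for every candidate $h'$ and every $1\le t\le T$,
\[
|h'_t-h_t|\le K\sum_{s\ge t-1}\theta_0^{s-t}\,|H'_s-H_s| .
\]
\end{lem}

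\begin{proof}
\emph{Case (b).}
Put $w(s,T+1)=0$, so that $k(s,r)=\lambda_rw(s,r-1)-w(s,r)$ for $r\le T+1$.
Substituting $\lambda_r=\lambda'_r+h'_r-h_r$ and telescoping gives
\[
u'_s(H'_s-a_s)=\sum_{r=s}^{T}w(s,r)\,(h'_{r+1}-h_{r+1})\,u'_{r+1},\qquad s\le T .
\]
In particular $H_s=a_s$.
Inverting the triangular matrix,
\[
h'_t-h_t=\sum_{s=t-1}^Tw^{-1}(t-1,s)\,\frac{u'_s}{u'_t}\,(H'_s-H_s).
\]
Since $u'_s/u'_t\le\lambda_*^{-(s-t+1)}$, the claim holds with $\theta_0=\vartheta$.

\emph{Case (a), construction of a chain.}
Call $(s,r)$ a link if $k(s,r)\ge c$.
By concatenation, any two days at distance at least $L$ are joined by links.
Every day has an outgoing link, so $H_s,H'_s\ge c$.
Rescale $u$ and $u'$ so that $u_{t-1}=u'_{t-1}=1$, and put
\[
v=u+u',\qquad \phi=\frac{u'}{v}\in(0,1),\qquad Q(s,r)=\frac{k(s,r)v_r}{u_sH_s+u'_sH'_s}.
\]
Then $Q$ is a transition kernel.
Its denominator lies between $cv_s$ and $Kv_s$, and $1\le v_r/v_s\le\lambda_*^{-(r-s)}$.
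Hence $Q(s,r)\le K\vartheta^{r-s}$ always, and $Q(s,r)\ge c_2$ on links for a constant $c_2>0$.
Direct calculation gives
\begin{gather}
|(Q\phi)_s-\phi_s|=\frac{u_su'_s\,|H'_s-H_s|}{(u_sH_s+u'_sH'_s)\,v_s}\le\frac{|H'_s-H_s|}{4c},\label{eq:defect}\\
|\phi_t-\phi_{t-1}|=\frac{|h'_t-h_t|}{2(\lambda_t+\lambda'_t)}\ge\frac{|h'_t-h_t|}{4}.\label{eq:step}
\end{gather}

\emph{Case (a), coupling.}
Start the $Q$-chain at or before a day $l$.
For $x\ge1$, its first position in $[l,\infty)$ is at least $l+x$ with probability at most
\begin{equation}
\label{eq:overshoot}
\sum_{s<l}\ \sum_{r\ge l+x}Q(s,r)\le K\vartheta^x .
\end{equation}
Choose an integer $d$ for which this bound is at most $1/2$ at $x=d$.
From any position in $[l,l+d)$, at most $d+L$ links lead to $l+d+L$.
The chain therefore visits $l+d+L$ with probability at least $c_2^{d+L}/2$.

Run two independent chains from $t-1$ and $t$ in rounds.
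If the larger current position is $l$, a round runs each chain until it first enters $[l+d+L,\infty)$.
The round succeeds if both land on $l+d+L$.
Given the past, success has probability at least $p_0=(c_2^{d+L}/2)^2$.
By \eqref{eq:overshoot}, the advance $X$ of the larger position has a uniform geometric tail.
So there is a constant $\sigma>0$ such that, given the past, $\E[e^{\sigma X}]\le1+p_0/2$, and hence
\[
\E[e^{\sigma X};\text{failure}]\le\P[\text{failure}]+\E[e^{\sigma X}-1]\le1-p_0/2 .
\]
Let $\tau$ be the common position at the first success.
Summing over the number of failures gives $\E[e^{\sigma(\tau-t)}]\le4/p_0$.
Thus $\P[\tau>s]\le K\theta_0^{s-t}$ with $\theta_0=e^{-\sigma}$.

Given the whole path of one chain, the step at which the other reaches $\tau$ is a stopping time, and it is at most $\tau-t+1$.
For the chain started at $s_0\in\{t-1,t\}$, optional stopping therefore gives
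\[
|\E[\phi_\tau]-\phi_{s_0}|\le\sum_{s\ge t-1}\P[\tau>s]\,|(Q\phi)_s-\phi_s| ,
\]
because each day is visited at most once.
Combining the two starting points with \eqref{eq:defect} and \eqref{eq:step} proves the claim.
\end{proof}

The next lemma allows errors in the balance equations, so that it also applies to sample data.

\begin{lem}
\label{lem:approx}
Let $0\le\eps\le1$.
Suppose that a candidate $h'$ and numbers $w'(s,t)\ge0$ satisfy, for all days up to $T$,
\begin{align}
|w'(t,t)-a_t|&\le K_0\eps,\label{eq:A1}\\
|\lambda'_tw'(s,t-1)-w'(s,t)-k(s,t)|&\le K_0\eps\{\beta^{(t-s)/2}+\eps\},&&s<t,\label{eq:A2}\\
\textstyle\sum_{r\le s}w'(r,t)&\le K_0(\beta^{t-s}+\eps^2),&&s\le t.\label{eq:A3}
\end{align}
Then, for some $\theta<1$ and with $K$ depending also on $K_0$,
\[
|h'_t-h_t|+\sum_{s\le t}|w'(s,t)-w(s,t)|\le K\{R(\eps)+\theta^{T-t}\},\qquad 1\le t\le T .
\]
\end{lem}

\begin{proof}
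Write $R=R(\eps)$.
Let $j$ be the least nonnegative integer with $\beta^j\le\eps^2$, and let $j=\infty$ if $\eps=0$.
For $l\le j$ we have $\eps^2\le\beta^{l-1}$.
Since $\lambda_*=\beta^\rho$, summing a geometric series gives
\begin{equation}
\label{eq:R}
\sum_{l=0}^j\eps(\beta^{l/2}+\eps)\lambda_*^{-l}\le KR,\qquad \vartheta^j\le\eps^{2(1-\rho)}\le R .
\end{equation}

Let $s\le t\le T$ with $t-s\le j$, and put $e=\min(T,s+j)$.
Iterating \eqref{eq:A2} from $t+1$ to $e$ gives
\[
w'(s,t)=\sum_{r=t+1}^e\frac{k(s,r)+\mathrm{err}_r}{\Lambda'(t,r)}+\frac{w'(s,e)}{\Lambda'(t,e)},\qquad|\mathrm{err}_r|\le K_0\eps\{\beta^{(r-s)/2}+\eps\}.
\]
We have $1/\Lambda'(t,r)\le\lambda_*^{t-s}\lambda_*^{-(r-s)}$, and $w'(s,e)\le K\beta^{e-s}$ by \eqref{eq:A3}.
The last term above and the part of $H'(s,t)$ with $r>e$ are thus at most $K\lambda_*^{t-s}\vartheta^{e-s}$ in absolute value.
By \eqref{eq:R},
\begin{equation}
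\label{eq:back}
|w'(s,t)-H'(s,t)|\le K\lambda_*^{t-s}(R+\vartheta^{T-s}).
\end{equation}
The true pair $(h,w)$ also satisfies \eqref{eq:A1}--\eqref{eq:A3}, after enlarging $K_0$, so \eqref{eq:back} holds for it too.

Taking $t=s$ and using \eqref{eq:A1} gives $|H'_s-H_s|\le K(R+\vartheta^{T-s})$ for $s\le T$.
For $s>T$ this difference is at most $K$.
Fix $\theta$ with $\max(\theta_0,\vartheta)<\theta<1$.
Lemma~\ref{lem:stable} now yields $|h'_t-h_t|\le K(R+\theta^{T-t})$.

Next, $|1/\Lambda'(t,r)-1/\Lambda(t,r)|\le\lambda_*^{-(r-t+1)}\sum_{l=t+1}^r|h'_l-h_l|$, and $h'_l=h_l$ for $l>T$.
Therefore
\[
|H'(s,t)-H(s,t)|\le K\beta^{t-s}\sum_{l=t+1}^T\vartheta^{l-t}|h'_l-h_l|\le K\beta^{t-s}(R+\theta^{T-t}).
\]
Combine this with \eqref{eq:back} for both pairs, and sum over the cohorts with $t-s\le j$, using $\beta<\lambda_*<1$.
By \eqref{eq:A3}, the older cohorts contribute at most $K\eps^2\le KR$.
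\end{proof}

We also need a lower bound on the denominator in \eqref{eq:prev}.
Under Assumption~\ref{asm:mix}(b), $n(t)\ge a_{t-1}=1/w^{-1}(t-1,t-1)\ge1/C$.
Under Assumption~\ref{asm:mix}(a) with $T-t\ge L$, day $t-1$ has a link ending by day $T$, so $n(t)\ge m(t-1,t-1)\ge c$.
If $T-t<L$, a bound $K\theta^{T-t}$ on a difference of prevalences holds trivially for large $K$.
In proving such bounds we may therefore assume that
\begin{equation}
\label{eq:n}
n(t)\ge1/K .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Assumption~\ref{asm:tail}, a compatible curve satisfies \eqref{eq:A1}--\eqref{eq:A3} with $\eps=0$.
Apply Lemma~\ref{lem:approx}, \eqref{eq:prev}, and \eqref{eq:n}.
The last assertion follows on letting $T\to\infty$.
\end{proof}

\section{Characterization of identifiability}

\begin{proof}[Proof of Theorem~\ref{thm:iff}]
In both parts every $a_t$ is positive; in part (a) this follows from $a_t\ge\nu\sum_sk(s,t)$.
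On the first day $t$ with $h'_t\ne h_t$,
\begin{equation}
\label{eq:first}
\pi'(t)-\pi(t)=(h'_t-h_t)\sum_{s<t}w(s,t-1)\big/n(t)\ne0 .
\end{equation}
Prevalence is thus identified exactly when $h$ is the only compatible curve.

\emph{A perturbation.}
Suppose that the law is interior, that $\phi$ is bounded and nonconstant, and that $u\phi$ solves the linear equations \eqref{eq:closing}.
For small $\zeta>0$, the sequence $u'=u(1+\zeta\phi)/(1+\zeta\phi_0)$ is a positive solution with $u'_0=1$.
Its hazard curve satisfies $h'\ne h$ and $|h'_t-h_t|\le K\zeta$ for all $t$.
By \eqref{eq:closing}, $w'(s,t)=\sum_{r>t}k(s,r)u'_r/u'_t$, and likewise for $w$.
This sum has at most $\delta$ terms, and $|k(s,r)|\le m(s,t)$ for $r>t$.
Hence $|w'(s,t)-w(s,t)|\le K\zeta\,m(s,t)$.
Since the law is interior, $h'$ is compatible for small $\zeta$, and prevalence is not identified.

\emph{Part (a).}
The sequence $u\phi$ solves \eqref{eq:closing} exactly when $q\phi=\phi$.
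If $B$ is a permanent track, let $\phi_s$ be the probability that the chain started at $s$ ends up always in $B$.
Then $\phi$ is bounded and $q\phi=\phi$.
By L\'evy's zero--one law, $\phi_{Z_l}$ tends to $0$ and to $1$ with positive probability each.
So $\phi$ is nonconstant, and the perturbation applies.

Conversely, let $h'\ne h$ be compatible and put $\phi=u'/u$.
Then $\phi$ is positive and nonconstant, $\phi_0=1$, and $q\phi=\phi$.
The chain enters every block of $\delta$ consecutive days, so by optional stopping each block contains a day with $\phi\le1$.
Neighboring values of $\phi$ differ by a factor of at most $1/\lambda_*$.
Thus $\phi\le\lambda_*^{-\delta}$, and the martingale $\phi_{Z_l}$ converges almost surely and in mean.
Since $\sum_sk(s,t)>0$, induction shows that every day is visited with positive probability.
If the limit were constant, $\phi$ would therefore be constant.
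So there is a number $y$, not an atom of the limit, that the limit exceeds with probability strictly between $0$ and $1$.
The set $\{s:\phi_s>y\}$ is a permanent track.

\emph{Part (b).}
By \eqref{eq:balance}, $k(s,s+j)=a_s(\lambda\kappa_{j-1}-\kappa_j)$, where $\kappa_0=1$ and $\kappa_\delta=0$.
For $s\ge1$, equation \eqref{eq:closing} is therefore the linear recurrence with characteristic polynomial $(1-\lambda z)\Gamma(z)$.
Its solutions are $u'_s=\sum_zP_z(s)z^s$, where $z$ runs over the zeros and $P_z$ is a polynomial of degree less than the multiplicity of $z$.
Since $\Gamma>0$ on $[0,\infty)$, the only nonnegative zero is $1/\lambda$, and it is simple.

Suppose that $\Gamma$ has no zero with $|z|\le1/\lambda$, and let $h'$ be compatible.
The series $\sum_{s\ge1}u'_sx^s$ has positive coefficients.
It is a rational function whose poles are the points $1/z$ with $P_z\ne0$.
By Pringsheim's theorem, a power series with nonnegative coefficients and a finite radius of convergence is singular at the positive point of its circle of convergence.
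The radius must therefore be $\lambda$, and $P_z=0$ whenever $|z|>1/\lambda$.
So $u'$ is proportional to $u$ on $s\ge1$.
Equation \eqref{eq:closing} at $s=0$ then gives $u'=u$.

If instead $\Gamma(z)=0$ with $|z|\le1/\lambda$, put $\phi_s=\mathrm{Re}\{(\lambda z)^{s-1}\}$ for $s\ge1$ and $\phi_0=\sum_rk(0,r)u_r\phi_r$.
Then $\phi$ is bounded and $u\phi$ solves \eqref{eq:closing}.
Also $\phi_2<\phi_1$, because $\lambda z\ne1$.
The perturbation applies.
\end{proof}

\section{Finite-sample confidence band}

\begin{proof}[Proof of Theorem~\ref{thm:band}]
\emph{Concentration inequalities.}
Under local dependence, let $\xi_i$ be a fixed bounded function of individual $i$'s process, with average $\bar\xi$.
H\"older's inequality over the $\chi$ groups, as in \citet{janson}, gives
\[
\E\exp\Big(z\sum_i\xi_i\Big)\le\{\E\exp(\chi z\xi_1)\}^{N/\chi}.
\]
Chernoff bounds for independent variables thus hold with $N/\chi$ in place of $N$.
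Consequently each of the following fails with probability at most $\alpha/(9T^2)$:
\begin{align}
|\bar\xi^{1/2}-(\E\xi)^{1/2}|&\le\eps&&\text{if }\xi\in\{0,1\},\label{eq:c1}\\
|\bar\xi-\E\xi|&\le b&&\text{if }|\xi|\le1/J,\label{eq:c2}\\
|\bar\xi-\E\xi|&\le\eps\{2\,\mathrm{Var}(\xi)\}^{1/2}+M\eps^2/3&&\text{if }|\xi-\E\xi|\le M.\label{eq:c3}
\end{align}
The first two follow from Theorems 1 and 2 of \citet{hoeffding}.
For \eqref{eq:c1} we use that the Kullback--Leibler divergence between Bernoulli laws with means $x$ and $y$ is at least $(\sqrt x-\sqrt y)^2$.
The third is Bernstein's inequality \citep[Section~2.8]{blm}.

\emph{Coverage.}
Let $\hat w(s,t)=N^{-1}\sum_iA_{is}(t)W_i(t)$.
We show that $u'=u$ and $x(s,t)=u_t\hat w(s,t)$ satisfy \eqref{eq:lp}.
The first two constraints always hold.

For a member $i$ of cohort $s$, let $\mu_i$ be the conditional mean of $W_i(t)$.
Under local dependence we condition on $W_i(t-1)$ and the cohort, and under general transmission we condition on the population's history through day $t-1$.
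Define
\[
E(s,t)=\frac1N\sum_iA_{is}(t-1)\big[\{W_i(t)-\mu_i\}+\{V_i(t)-D_i(t)W_i(t)\}\big].
\]
The definitions give
\[
\lambda_t\hat w(s,t-1)-\hat w(s,t)-\hat k(s,t)=-E(s,t)-\frac1N\sum_iA_{is}(t-1)\{\mu_i-\lambda_tW_i(t-1)-\gamma\}.
\]
The last term is at most $\Delta\,\hat m(s,t-1)$ in absolute value.

Abbreviate $m=m(s,t-1)$ and $\hat m=\hat m(s,t-1)$.
Under local dependence the summands of $E(s,t)$ are centered, are bounded by $2/J$, and have variance at most $4m/J^2$.
By \eqref{eq:c3} and \eqref{eq:c1},
\[
|E(s,t)|\le(2/J)\big\{\sqrt2\,\eps(\hat m^{1/2}+\eps)+\eps^2/3\big\}\le b(\hat m^{1/2}+\eps).
\]
Under general transmission, apply Hoeffding's lemma conditionally, first to the test results and then to the transitions.
Each step involves at most $N\hat m$ independent centered terms of range at most $1/J$.
Given the history, $\P[|E(s,t)|>y]\le2\exp(-Ny^2J^2/\hat m)$ when $\hat m>0$.
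Thus $|E(s,t)|\le\eps\hat m^{1/2}/J$ except with probability $\alpha/(9T^2)$.
This gives the last constraint in both settings.

The differences $\hat a_t-\hat w(t,t)$ and $\hat V(t)-N^{-1}\sum_iD_i(t)W_i(t)$ are averages of $\nu V-DW(1-Y)$ and $V-DW$, respectively.
These variables are bounded by $1/J$ and are centered given the history before the results.
By \eqref{eq:c2}, applied conditionally under general transmission, both differences are at most $b$ in absolute value.
The first bound is the third constraint.
The second gives \eqref{eq:band} for the realized prevalence after rescaling to $u_t=1$, because the number of non-removed individuals who are well at testing is $N\sum_{s<t}\hat w(s,t)+\sum_iD_i(t)W_i(t)$.

We have used at most two events for each pair $s<t$ and two for each day.
A union bound proves (a).

\emph{Accuracy.}
For each pair $s<t$, add \eqref{eq:c3} for $\hat k(s,t)$ and \eqref{eq:c1} for $\sum_{r\le s}\hat m(r,t)$.
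For each day, add \eqref{eq:c2} for $\hat a_t$, $\hat V(t)$, and $\hat n(t)$.
There are now at most $9T^2$ events, so all hold with probability at least $1-\alpha$.
On their intersection the bands are nonempty, and
\[
|\hat k(s,t)-k(s,t)|\le K\eps\{m(s,t-1)^{1/2}+\eps\},\qquad\sum_{r\le s}\hat m(r,t)\le K(\beta^{t-s}+\eps^2).
\]
A solution of \eqref{eq:lp} with $u'_t=1$ has all $u'_r>0$.
Put $h'_r=1-\gamma-u'_{r-1}/u'_r$ and $w'(s,r)=x(s,r)/u'_r$.
By Assumption~\ref{asm:tail}, this pair satisfies \eqref{eq:A1}--\eqref{eq:A3}.
Lemma~\ref{lem:approx}, together with \eqref{eq:band} and \eqref{eq:prev}, gives
\[
n(t)\,|y-\pi(t)|\le K\{R(\eps)+\theta^{T-t}\}+3b\qquad\text{for all }y\in\mathcal B(t).
\]
Since $b\le KR(\eps)$, part (b) follows from \eqref{eq:n}.
\end{proof}

\section{Lower bounds}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $P$ be the law with $h_r=\bar h$ for all $r$, under which each non-removed individual is tested with probability $1-\beta$ each day, and each removed individual is cleared the next day.
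Then $m(s,r)=a_s\beta^{r-s}$ and $w(s,r)=m(s,r)\,\omega_{r-s}$, where
\[
\omega_l=\frac{\gamma+\bar h\lambda_*^l}{\gamma+\bar h}
\]
is positive and strictly decreasing in $l$, with $\omega_1=1-\bar h$.

\emph{A nearly indistinguishable law.}
Fix $t$ and $j\ge0$.
Lower the hazard on day $t$ alone by
\[
\zeta=\beta\bar h\,\min(1,\beta/\lambda_*)^j .
\]
For the resulting curve $h'$, we have $w'(s,r)=w(s,r)$ unless $s<t\le r$.
For $s<t\le r\le t+j$,
\[
0\le w'(s,r)-w(s,r)=\zeta\lambda_*^{r-t}w(s,t-1)\le\bar h\,m(s,r)\le m(s,r)-w(s,r).
\]
So $h'$ is compatible up to day $t+j$.
Let $P'$ be the Markov law of Section~\ref{app:sharp} up to that day, continued with the rules of $P$.
By \eqref{eq:first}, its prevalence on day $t$ differs from $\pi(t)$ by at least $\zeta a_{t-1}$.

Under both laws each spell begins well and, given its start, is independent of earlier spells.
The distributions of a spell's end day and result agree, except for spells that begin before day $t$ and outlast day $t+j$.
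The records can therefore be coupled so that they always agree up to day $t+j$, and agree forever with probability at least $1-\beta^{j+1}$.
If $\beta\ge\lambda_*$, then $\zeta=\beta\bar h$ works for all days at once, and the records have the same distribution.
This proves (a).

\emph{Membership in the class.}
Now let $\beta<\lambda_*$.
Define also a law $P''$ that keeps the testing rules of $P$ and lowers $h_t$ by $\zeta''=\bar h(1-\bar h)/(2\sqrt N)$.
Under each of $P$, $P'$, and $P''$,
\[
m(s,r)=a_s\beta^{r-s},\qquad g(s,r)\ge(1-\beta)\,\omega_{r-s}\,m(s,r-1).
\]
For $P'$ up to day $t+j$, this holds because the table is unchanged.
In the other cases it holds because testing is random and the well fraction in each cohort is at least that under $P$.
Since $1-\beta>\gamma+\bar h$, we have $(1-\beta)\omega_l>\gamma$ for all $l$.
Hence $k\ge0$, and $k(s,s+1)\ge a_s\{(1-\beta)\omega_1-\gamma\}$.

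Choose $l_0$ with $\beta^{l_0}/(1-\beta)\le1/2$.
At the end of day $s-1$, with probability at least $1/2$, an individual is either removed or in a cohort formed on day $s-l_0$ or later.
It follows that $a_s\ge(1-\beta)\omega_{l_0}/2$ for all $s$.
All three laws therefore satisfy the assumptions with $C=L=1$ and a constant $c>0$.

\emph{Two-point bounds.}
Suppose that two distributions of the data are within total variation $1/2$.
Then, under one of them, any estimator errs by at least half the difference of the targets with probability at least $1/4$ \citep[Chapter~2]{tsybakov}.

For the pair $P,P'$, let $j_1$ be the least nonnegative integer with $N\beta^{j_1+1}\le1/2$, and take $j=\min(T-t,j_1)$.
The coupling bounds the total variation for $N$ records by $1/2$.
Since $\beta^{j_1}>1/(2N)$ and $\beta/\lambda_*=\beta^{1-\rho}$,
\[
\zeta\ge\beta\bar h\max\big\{(\beta/\lambda_*)^{T-t},\,(2N)^{-(1-\rho)}\big\}.
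\]

The laws $P$ and $P''$ differ in a single Bernoulli transition.
Their Kullback--Leibler divergence for $N$ individuals is at most $N(\zeta'')^2/\{\bar h(1-\bar h)\}\le1/16$, so Pinsker's inequality bounds the total variation by $1/2$.
Their prevalences on day $t$ differ by at least $\zeta''a_{t-1}$.
Choosing the pair with the larger difference in prevalence proves (b).
\end{proof}

\end{document}
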